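\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\one{\mathbf 1}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\End{\operatorname{End}}
\newcommand\Sym{\operatorname{Sym}}
\def\pair<#1>{{\langle\!\langle}#1{\rangle\!\rangle}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\begin{document}
\title[Representation zeta functions of branched groups]{Representation zeta functions of branched groups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 11M41, 20E08, 20E22}

\begin{abstract}
We give a short proof of Bartholdi's theorem on the representation zeta function of a self-similar branched group: the rigidity criterion, polynomial growth, the functional equation, and the continuation to the right half-plane. We show that the singularity at the abscissa of convergence is always of square-root type.

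The original statement also asserts that the continuation is bounded. We show that this is false, even locally, by exhibiting a group whose zeta function has a pole.
\end{abstract}
\maketitle

\section{Introduction}
All representations below are complex and finite-dimensional, and $\widehat G$ is the set of irreducible representations of a group $G$, up to isomorphism. One calls $G$ \emph{rigid} if $\widehat G$ has a finite number $r_n$ of elements of each degree $n$. These numbers are then collected in the \emph{representation zeta function}
\[\zeta_G(s)=\sum_{\pi\in\widehat G}(\deg\pi)^{-s}=\sum_{n\ge1}r_nn^{-s}.\]

\subsection{Self-similar branched groups}
A self-similar branched group of degree $d$ embeds in its own wreath product with a transitive group on $d$ points, in such a way that some finite-index subgroup $K$ contains $K^d$. The precise hypotheses, which are those of~\cite{B}, are recalled in Definition~\ref{def:ssg}. We prove the following.

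\begin{mainthm}\label{thm:A}
Let $G$ be an effective self-similar group of degree $d\ge2$, branched over $K$. Then $G$ is rigid if and only if $K/[K,K]$ is finite. When this holds:
\begin{enumerate}
\item The abscissa of convergence $\sigma_0$ of $\zeta_G$ is positive and finite, so $r_n$ grows polynomially. The series converges at $\sigma_0$, so $\zeta_G$ is bounded on $\{\Re s\ge\sigma_0\}$.
\item $\zeta_G$ is a linear combination, with Dirichlet polynomials as coefficients, of Dirichlet series $\zeta_1,\dots,\zeta_N$ satisfying
\[\zeta_i(s)=F_i\bigl((\zeta_j(ks))_{j\le N,\,k\le d}\bigr),\qquad i=1,\dots,N.\]
Here $F_i\in\Q[z_{1,1},\dots,z_{N,d},2^{-s},\dots,P^{-s}]$ for some $P$, and $F_i$ is homogeneous of degree $d$ when $z_{j,k}$ is given degree $k$.
\item For every $a>0$, the function $\zeta_G$ is algebraic over the field of meromorphic functions on $\{\Re s>a\}$. It therefore continues to a multivalued analytic function on $\{\Re s>0\}$ with only root singularities: near a singular point $s_0$, each branch is meromorphic in some root of $s-s_0$.
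\item Near $\sigma_0$ there is a convergent expansion $\zeta_G(s)=\sum_{n\ge0}a_n(s-\sigma_0)^{n/2}$.
\end{enumerate}
\end{mainthm}

This is Bartholdi's theorem~\cite[Theorem~A]{B}, with two differences. His fourth assertion is an expansion in powers of $(s-\sigma_0)^{1/e}$ for some $e\le d$; we obtain $e=2$. His third assertion calls the continuation \emph{bounded}. We do not prove this, because it is false, even if it is read as ``locally bounded'':

\begin{mainthm}\label{thm:B}
There are a rigid, effective self-similar branched group $G$ of degree $3$, a number $a>0$, and a disc $\Delta\subset\{\Re s>a\}$, such that every continuation of $\zeta_G$ to $\Delta$ along a path in $\{\Re s>a\}$ has a pole in $\Delta$.
\end{mainthm}

Apart from that word, every assertion of~\cite[Theorem~A]{B} is proved here, and no result of~\cite{B} is used. We do not discuss the variant for character series stated there as Theorem~A$'$.

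\subsection{Historical background}
Passman and Temple~\cite{PT} gave lower bounds on the representation growth of the Gupta--Sidki groups. Bartholdi and de la Harpe~\cite{BH} treated infinitely iterated wreath products, where there is a single equation. Bartholdi~\cite{B} reached branched groups by sorting the representations of $K$ according to their character triples, a device that Jaikin-Zapirain~\cite{J} had used for $p$-adic analytic groups.

From~\cite{BH,B} we keep the plan of applying Clifford theory to $K^d\le K$, the dichotomy behind Lemma~\ref{lem:drop}, and the idea of continuing the zeta function by repeatedly halving the abscissa. Clifford theory in terms of graded algebras is due to Dade~\cite{D}. For its relation to character triples see Marcus and Minu\c t\u a~\cite{MM}, and for wreath products of graded Morita equivalences see~\cite{M}. The proof of~(4) follows the pattern of the Drmota--Lalley--Woods theorem~\cite[Theorem~VII.6]{FS}. That theorem does not apply directly, since our system need be neither positive nor strongly connected; without strong connectivity, higher roots occur even for positive systems~\cite{BD}.

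\subsection{What is new}
Firstly, one induction on the degree gives both rigidity and polynomial growth, and one inequality gives both $\sigma_0>0$ and convergence at $\sigma_0$. We need no information on kernels of representations, no branch structure and no profinite group.

Secondly, the functional equation comes from cutting down a quotient of the group algebra by an idempotent. This commutes with wreath products and with passage to subgroups. It replaces the extension and induction of character triples, the Schur covers, and the M\"obius inversion over inertia groups of~\cite{B}.

Thirdly, \cite[\S6.3]{B} deduces the absence of poles and the bound $e\le d$ as one would for a single equation. These deductions fail for systems: the quadratic system $x^2=t$, $y^2=x$ already produces a fourth root. Section~\ref{ss:sing} supplies an argument for~(4), and is for this reason longer than its counterpart.

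The proof of Theorem~\ref{thm:A} occupies \S\S\ref{s:ext}--\ref{s:proof}. It does not depend on \S\ref{s:poles}, which proves Theorem~\ref{thm:B}.

\section{Illustrations}
Let $Q$ be a transitive permutation group on a set $X$ of size $d\ge2$. We write $G\wr Q=G^X\rtimes Q$, with elements $\pair<g_x>q$.

\begin{defn}\label{def:ssg}
An \emph{effective self-similar group of degree $d$} is a group $G$ with an embedding $G\le G\wr Q$ such that $G$ maps onto $Q$ and $G\cap G^X$ maps onto each coordinate $G$. It is \emph{branched over} a finite-index subgroup $K$ if, under this embedding, $K^X\le K$.
\end{defn}

The Grigorchuk and Gupta--Sidki groups are the best-known examples. The next family will serve for Theorem~\ref{thm:B}. It combines a parity condition, like the one for the closure of the Hanoi towers group (see~\cite{BSZ}), with the lamps of~\cite[\S2.4]{B}.

\begin{exa}\label{ex}
Let $X=\{0,1,2\}$ and $Q=S_3$. An automorphism of the tree $X^*$ is described by a label in $S_3$ at each vertex. Let $\Gamma$ consist of the automorphisms with finitely many non-trivial labels, such that every vertex has an even number of children with odd label. Let $\mathcal O$ be the set of infinite words that are eventually $0$, and put
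\[G_m=\Bigl(\bigoplus_{\mathcal O}\mathbb Z/m\Bigr)\rtimes\Gamma.\]
Let $\epsilon\colon G_m\to\{\pm1\}$ be the sign of the label at the root. Sorting words by their first letter gives
\[G_m=\{\pair<g_0,g_1,g_2>q\in G_m\wr S_3:\epsilon(g_0g_1g_2)=1\}.\]
So $G_m$ is effective, and is branched over $K=\ker\epsilon$. Fix a transposition $\tau$ acting at the root. The elements of $G_m$ with all $g_x\in\{1,\tau\}$ form a group $C_2^2\rtimes S_3\cong S_4$, and we have $G_m=K^X\rtimes S_4$ and $K=K^X\rtimes A_4$.
\end{exa}

\section{Representations of extensions}\label{s:ext}
Let $M$ be a normal subgroup of finite index in a group $H$. By Clifford's theorem~\cite{C}, the restriction to $M$ of any $\pi\in\widehat H$ is a direct sum of irreducibles, and those that occur form one $H$-orbit. We say that $\pi$ \emph{lies over} each of them. For $S\subseteq\widehat M$ and real $s\ge0$, let $\zeta_H[S]\in[0,\infty]$ be the sum of $(\deg\pi)^{-s}$ over the $\pi\in\widehat H$ that lie over a member of $S$.

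\begin{lem}[compare {\cite[Lemma~2.2]{LM}}]\label{lem:index}
If $M\le H'\triangleleft H$ and $[H:H']=n$, then
\[n^{-1-s}\zeta_{H'}[S]\le\zeta_H[S]\le n\,\zeta_{H'}[S].\]
\end{lem}
\begin{proof}
The $\pi\in\widehat H$ over a given $\rho\in\widehat{H'}$ are the irreducible quotients of the induced representation. So there are between $1$ and $n$ of them, with degrees between $\deg\rho$ and $n\deg\rho$. Each $\pi$ lies over at most $n$ representations $\rho$.
\end{proof}

For a finite $H$-stable set $S\subseteq\widehat M$, let $I_S\subseteq\C M$ be the joint annihilator of the members of $S$, and put
\[A(H,S)=\C H/I_S\C H.\]
This finite-dimensional algebra is graded by $H/M$. Its identity component is $\prod_{\rho\in S}\End(V_\rho)$, and its simple modules are the $\pi\in\widehat H$ lying over $S$. It is semisimple, by Maschke's averaging over $H/M$.

\subsection{Types}
Let $K\triangleleft G$ have finite quotient $B$, and let $\Omega$ be the set of $G$-orbits on $\widehat K$. For $\omega\in\Omega$, write $\deg\omega$ for the common degree of its members, and put $A_\omega=A(G,\omega)$. In the identity component of $A_\omega$, choose an idempotent $\varepsilon_\omega$ that has rank one in each factor $\End(V_\rho)$.

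\begin{defn}
The \emph{type} of $\omega$ is the isomorphism class of the $B$-graded algebra $T_\omega=\varepsilon_\omega A_\omega\varepsilon_\omega$.
\end{defn}

\begin{lem}\label{lem:types}
The type does not depend on the choice of $\varepsilon_\omega$, and $A_\omega\cong\Mat_{\deg\omega}(T_\omega)$. There are finitely many types.
\end{lem}
\begin{proof}
Any two choices of $\varepsilon_\omega$ are conjugate by a unit of the identity component, and $1$ is a sum of $\deg\omega$ orthogonal choices. This gives the first two claims.

For $g\in G$, the idempotent $g\varepsilon_\omega g^{-1}$ is another choice. So $ug$ commutes with $\varepsilon_\omega$ for some unit $u$ of the identity component, and $\varepsilon_\omega ug$ is a unit of $T_\omega$ in the component $gK$. Thus $T_\omega$ is a crossed product of $\C^\omega$ by $B$. It is determined by the transitive $B$-set $\omega$ and a class in $H^2(B,(\C^\times)^\omega)$. By Shapiro's lemma this group is the Schur multiplier of a point stabilizer, so it is finite.
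\end{proof}

Number the types that occur $1,\dots,N$, with algebras $T_1,\dots,T_N$. When $K$ is rigid, Lemma~\ref{lem:types} gives
\begin{equation}\label{eq:comb}
\zeta_G(s)=\sum_{i=1}^N\Bigl(\sum_{U}(\dim U)^{-s}\Bigr)\zeta_i(s),\qquad\text{where}\quad\zeta_i(s)=\sum_{\omega\text{ of type }i}(\deg\omega)^{-s}
\end{equation}
and $U$ runs over the finitely many simple $T_i$-modules.

\section{Branched groups}\label{s:branch}
Let $G$ and $K$ be as in Theorem~\ref{thm:A}. If $K/[K,K]$ is infinite, then $K$ has infinitely many linear characters. Each occurs in an irreducible representation of $G$ of degree at most $[G:K]$, so $G$ is not rigid.

From now on we assume that $K/[K,K]$ is finite. We may also assume that $K$ is normal. Indeed, its normal closure $\tilde K$ has finite abelianization, because $[\tilde K:K]$ is finite. Moreover $\tilde K$ contains the conjugates of $K^X$ under $G\cap G^X$, and these generate $\tilde K^X$. Put $B=G/K$ and $b=\#B$.

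Iterating the embedding gives $G\le G^{X^\ell}\rtimes\Sym(X^\ell)$. The action of $G$ on $X^\ell$ is transitive: by induction $G\cap G^X$ is transitive on each $xX^{\ell-1}$, and $G$ permutes these sets transitively. The subgroup $K_\ell=K^{X^\ell}$ of $K$ is normal of finite index in $G$. Its irreducible representations are the \emph{tuples} $\rho=\bigotimes_{w\in X^\ell}\rho_w$ with $\rho_w\in\widehat K$. The group $G$ acts on tuples by permuting the entries and conjugating them by elements of $G$.

Fix $\ell_0$ with $d^{\ell_0}>b$. The orbits of $K$ on $X^{\ell_0}$ have equal size, and there are at most $b$ of them, so each has at least two points. Let $Y$ be a set of representatives for these orbits.

\begin{lem}\label{lem:drop}
Let $\pi\in\widehat K$ have degree greater than $1$ and lie over $\rho\in\widehat{K_{\ell_0}}$. Then either
\begin{enumerate}
\item[(a)] $\deg\pi\ge2\deg\rho$, or
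\item[(b)] the entries of $\rho$ along each $K$-orbit are $G$-conjugate, and $\deg\pi\ge2\prod_{w\in Y}\deg\rho_w$.
\end{enumerate}
In both cases $\deg\pi\ge2\deg\rho_w$ for all $w\in X^{\ell_0}$.
\end{lem}
\begin{proof}
If (a) fails, then $\pi$ restricts to $\rho$, which is therefore $K$-invariant. This gives the conjugacy. The product $p=\prod_{w\in Y}\deg\rho_w$ then exceeds $1$, and $\deg\pi\ge p^2\ge2p$.
\end{proof}

\begin{prop}\label{prop:conv}
$\zeta_K(s)$ and $\zeta_G(s)$ are finite for large $s$. In particular, $K$ and $G$ are rigid.
\end{prop}
\begin{proof}
Let $r=\#(K/[K,K])$, $D=d^{\ell_0}$ and $n=[K:K_{\ell_0}]$. Let $Z(x)\in[0,\infty]$ be the sum of $(\deg\pi)^{-s}$ over the $\pi\in\widehat K$ of degree at most $x$. Then $Z(x)=r$ for $1\le x<2$.

At most $n$ representations $\pi$ lie over a given tuple. In case~(b) of Lemma~\ref{lem:drop}, the entries indexed by $Y$ leave at most $b^D$ choices for the tuple. Hence, for $x\ge2$,
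\[Z(x)\le r+2^{-s}n\bigl(Z(x/2)^D+b^DZ(x/2)^{\#Y}\bigr)\le r+2^{-s}n(1+b^D)Z(x/2)^D.\]
Choose $s$ so large that $2^{-s}n(1+b^D)(2r)^D\le r$. By induction $Z(x)\le2r$ for all $x$, so $\zeta_K(s)\le2r$. Lemma~\ref{lem:index} gives the claim for $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{s:proof}
The rigidity criterion was proved in \S\ref{s:branch}, whose notation we keep.

\subsection{Abscissa of convergence}
By Lemma~\ref{lem:index}, the series $\zeta_G$ and $\zeta_K$ converge for the same real $s\ge0$. Let $\sigma$ be the infimum of these $s$; it is finite by Proposition~\ref{prop:conv}. With $n=[K:K_1]$, the same lemma gives $\zeta_K(s)\ge n^{-1-s}\zeta_K(s)^d$. Therefore
\[\zeta_K(s)\le n^{(1+s)/(d-1)}\qquad\text{for }s>\sigma,\]
and $\zeta_K(\sigma)<\infty$ by monotone convergence.

The image of $K$ in $\Sym(X^\ell)$ has order at least $d^\ell/b$, so $\sum_{\pi\in\widehat K}(\deg\pi)^2\ge d^\ell/b$ for all $\ell$. Thus $\widehat K$ is infinite, that is, $\zeta_K(0)=\infty$. Hence $\sigma_0=\sigma>0$, which proves~(1). All the $\zeta_i$ converge at $\sigma_0$ as well.

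\subsection{Functional equation}
For $f\colon X\to\Omega$, put $\deg f=\prod_x\deg f(x)$. Say that an orbit $\eta\in\Omega$ \emph{lies over} $f$ if some member of $\eta$ lies over a tuple with $\rho_x\in f(x)$ for all $x$. The maps $f$ under a given $\eta$ form one $Q$-orbit, by Clifford's theorem and the surjectivity of $G\to Q$. The ratio $\deg\eta/\deg f$ is an integer, at most $[K:K_1]$.

Call $f$ and $f'$ \emph{similar} if $f'=\theta\circ f$ for a type-preserving bijection $\theta\colon f(X)\to f'(X)$. There are finitely many similarity classes.

\begin{prop}\label{prop:similar}
The list of pairs $(\text{type of }\eta,\ \deg\eta/\deg f)$, for $\eta$ lying over $f$, depends only on the similarity class of $f$.
\end{prop}
\begin{proof}
Let $S\subseteq\widehat{K_1}$ be the set of tuples belonging to the maps $h\in Qf$. Consider the $(B\wr Q)$-graded algebra
\[R=A(G\wr Q,S)=\Bigl(\bigoplus_{h\in Qf}\bigotimes_{x\in X}A_{h(x)}\Bigr)\rtimes Q.\]
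The idempotent $\varepsilon=\sum_h\bigotimes_x\varepsilon_{h(x)}$ lies in the identity component and commutes with $Q$, so
\[\varepsilon R\varepsilon=\Bigl(\bigoplus_{h\in Qf}\bigotimes_{x\in X}T_{h(x)}\Bigr)\rtimes Q.\]
Up to graded isomorphism, this algebra depends only on the similarity class of $f$.

Now keep only the components indexed by the subgroup $G/K_1$ of $B\wr Q$, and regrade them by the map $G/K_1\to G/K=B$. This turns $R$ into $A(G,S)$. Since $A(K,S)$ is semisimple, $I_S\C K$ is the joint annihilator of the $\pi\in\widehat K$ lying over $S$. Hence $A(G,S)=\prod_\eta A_\eta$, the product over the orbits $\eta$ lying over $f$. So the $B$-graded algebra $\prod_\eta\varepsilon A_\eta\varepsilon$ depends only on the similarity class of $f$.

The list can be read off from this algebra. Its factors correspond to the minimal central idempotents in the identity component, because $B$ is transitive on each $\eta$. The idempotent $\varepsilon$ has rank one on every tuple in $S$, so it has rank $\deg\eta/\deg f$ on every $\pi\in\eta$. Thus the identity component of $\varepsilon A_\eta\varepsilon$ is a product of matrix algebras of size $\deg\eta/\deg f$. Cutting $\varepsilon A_\eta\varepsilon$ down by an idempotent of rank one in each of them gives $T_\eta$.
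\end{proof}

Introduce a variable $t_\omega$ for each $\omega\in\Omega$, and put
\[c_{i,f}(s)=\frac1{\#Qf}\sum_{\substack{\eta\text{ over }f\\\text{of type }i}}\Bigl(\frac{\deg\eta}{\deg f}\Bigr)^{-s},\qquad
\Psi_i=\sum_{f\colon X\to\Omega}c_{i,f}(s)\prod_{x\in X}t_{f(x)}.\]
At $t_\omega=(\deg\omega)^{-s}$, the series $\Psi_i$ takes the value $\zeta_i(s)$. By Proposition~\ref{prop:similar}, $c_{i,f}$ is constant on similarity classes.

Let $p_{j,k}$ be the sum of $t_\omega^k$ over the orbits $\omega$ of type $j$. The sum of $\prod_xt_{f(x)}$ over a similarity class has the form $\sum t_{\omega_1}^{k_1}\cdots t_{\omega_r}^{k_r}$. Here $k_1+\dots+k_r=d$, and the $\omega_a$ run over distinct orbits of prescribed types $j_a$. This sum equals $p_{j_1,k_1}\cdots p_{j_r,k_r}$ minus sums of the same form with smaller $r$. By induction on $r$, it is an integer polynomial in the $p_{j,k}$, homogeneous of degree $d$. Therefore
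\begin{equation}\label{eq:F}
\Psi_i=F_i\bigl((p_{j,k})_{j,k}\bigr)
\end{equation}
for polynomials $F_i$ as in the theorem, with $P=[G:K_1]$. Setting $t_\omega=(\deg\omega)^{-s}$ turns $p_{j,k}$ into $\zeta_j(ks)$. Together with~\eqref{eq:comb}, this proves~(2).

\subsection{Singularities}\label{ss:sing}
If only finitely many orbits have type $i$, then $\zeta_i$ is a Dirichlet polynomial. From now on $i,j,j'$ range over the remaining types, which include the types of all orbits of large degree. Let $z(s)$ be the column vector of the corresponding $\zeta_i(s)$. Regard the Dirichlet polynomials, and all series evaluated at $ks$ with $k\ge2$, as coefficients. The functional equation becomes
\[z=\Phi(s,z),\]
where $\Phi$ is polynomial in $z$ and holomorphic for $\Re s>\sigma_0/2$. Write $J_{ij}=\partial\Phi_i/\partial z_j$ and $J_{ijj'}=\partial^2\Phi_i/\partial z_j\partial z_{j'}$, both evaluated at $(s,z(s))$. Let $J=J(s)$ be the matrix $(J_{ij})$.

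We first interpret these derivatives for real $s\ge\sigma_0$. The notation $\omega\to j$ means that $\omega$ has type $j$ and $\deg\omega\to\infty$. By~\eqref{eq:F}, we have $\partial\Psi_i/\partial t_\omega=\sum_kk\,t_\omega^{k-1}\,\partial F_i/\partial z_{j,k}$ for $\omega$ of type $j$. Evaluating at the point $t_\omega=(\deg\omega)^{-s}$, we find
\begin{equation}\label{eq:lim}
J_{ij}=\lim_{\omega\to j}\frac{\partial\Psi_i}{\partial t_\omega},\qquad\text{and likewise}\qquad
J_{ijj'}=\lim_{\substack{\omega\to j,\ \omega'\to j'\\\omega\ne\omega'}}\frac{\partial^2\Psi_i}{\partial t_\omega\,\partial t_{\omega'}}.
\end{equation}

\begin{lem}\label{lem:pos}
All $J_{ij}$ and $J_{ijj'}$ are non-negative. For any $j,j'$ there is an $i$ such that $J_{ij}$, $J_{ij'}$ and $J_{ijj'}$ are all positive.
\end{lem}
\begin{proof}
The coefficients of $\Psi_i$ are non-negative, which gives the first claim. Take distinct orbits $\omega,\omega'$ of large degree and of types $j,j'$. Let $f$ take each of these values once, and be the orbit of the trivial representation elsewhere. Let $i$ be the type of some orbit over $f$. Then $c=c_{i,f}(s)$ is positive, and it does not change when $\omega$ and $\omega'$ vary within their types. So~\eqref{eq:lim} gives $J_{ijj'}\ge c$, $J_{ij}\ge c\,t_{\omega'}$ and $J_{ij'}\ge c\,t_\omega$.
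\end{proof}

For $\eta,\omega\in\Omega$, let $\nu_\ell(\eta,\omega)$ be the number of entries belonging to $\omega$ in a tuple of $\widehat{K_\ell}$ that lies under a member of $\eta$. This does not depend on the tuple, since all these tuples are $G$-conjugate. It vanishes unless $\deg\eta\ge\deg\omega$.

\begin{lem}\label{lem:power}
For all $\ell\ge1$,
\[(J^\ell)_{ij}=\lim_{\omega\to j}\ \sum_{\eta\text{ of type }i}\nu_\ell(\eta,\omega)\Bigl(\frac{\deg\eta}{\deg\omega}\Bigr)^{-s}.\]
\end{lem}
\begin{proof}
Call the sum $a_\ell(i,\omega)$. Then $a_1(i,\omega)=\partial\Psi_i/\partial t_\omega$, so the case $\ell=1$ is~\eqref{eq:lim}. Restriction in stages gives $\nu_{\ell+1}(\eta,\omega)=\sum_{\omega'}\nu_1(\eta,\omega')\nu_\ell(\omega',\omega)$, whence
\[a_{\ell+1}(i,\omega)=\sum_{\omega'}a_1(i,\omega')\,\nu_\ell(\omega',\omega)\Bigl(\frac{\deg\omega'}{\deg\omega}\Bigr)^{-s}.\]
Only orbits with $\deg\omega'\ge\deg\omega$ contribute. For those of type $j'$ we have $a_1(i,\omega')=J_{ij'}+o(1)$ uniformly as $\omega\to j$, and induction applies.
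\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Lemmas~\ref{lem:drop} and~\ref{lem:power} give $0\le J(s)^{\ell_0}\le2^{\sigma_0-s}J(\sigma_0)^{\ell_0}$ entrywise. So $1-J(s)$ is invertible for large $s$, and $\det(1-J)$ is not identically zero.

We use the Jacobian criterion~\cite[Chapter~VIII, \S5]{L}: if $n$ elements of a field satisfy $n$ polynomial equations over a subfield, and the Jacobian determinant at these elements is non-zero, then they are algebraic over the subfield. So the $\zeta_i$ are algebraic over the field generated by the coefficients of $\Phi$.

Let $\mathcal M_a$ be the field of meromorphic functions on $\{\Re s>a\}$. All $\zeta_i$ lie in $\mathcal M_{\sigma_0}$. If they are algebraic over $\mathcal M_a$, then the $\zeta_i(ks)$ with $k\ge2$ are algebraic over $\mathcal M_{a/2}$. The same then holds for the coefficients of $\Phi$, and hence for the $\zeta_i$. By induction the $\zeta_i$, and so $\zeta_G$, are algebraic over every $\mathcal M_a$ with $a>0$.

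A root of an irreducible polynomial over $\mathcal M_a$ continues along all paths in $\{\Re s>a\}$ that avoid a discrete set. At the points of this set, its branches have the stated form by Puiseux's theorem.
\end{proof}

For the rest of this section $J=J(\sigma_0)$. The next lemma takes the place of strong connectivity.

\begin{lem}\label{lem:columns}
There is a constant $C$ such that, for every $\ell\ge1$, any two column sums of $J^\ell$ are within a factor $C$ of each other.
\end{lem}
\begin{proof}
Put $s=\sigma_0$, and let $\asymp$ denote equality up to factors bounded in terms of $b$ and $s$ only. Fix $\ell$ and $w\in X^\ell$. Let $H$ be the stabilizer of $w$ in $G$, and let $L$ be the kernel of the $w$-coordinate map $H\to G$. The preimage of $K$ under this map is $K\times L$, where $K$ is the factor of $K_\ell$ at $w$. It is normal of index at most $b$ in $H$. The group $L$ contains $K^{X^\ell\setminus\{w\}}$ as a normal subgroup of finite index, so $\zeta_L(s)<\infty$.

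Given $\omega$, let $S\subseteq\widehat{K_\ell}$ be the set of tuples with exactly one entry in $\omega$. Let $S_w$ consist of those for which this entry is at $w$. The sets $S_w$ partition $S$ and are permuted transitively by $G$. So an irreducible $G$-module over $S$ is the direct sum of its $S_w$-parts, and induction is a bijection from the irreducibles of $H$ over $S_w$ to those of $G$ over $S$. It multiplies degrees by $d^\ell$. By Lemma~\ref{lem:index},
\[\sum_{\eta:\ \nu_\ell(\eta,\omega)=1}(\deg\eta)^{-s}\asymp\zeta_G[S]=d^{-\ell s}\zeta_H[S_w]\asymp d^{-\ell s}\zeta_{K\times L}[S_w].\]
Moreover $\zeta_{K\times L}[S_w]=\#\omega\cdot(\deg\omega)^{-s}(\zeta_L(s)-o(1))$ as $\deg\omega\to\infty$, because the irreducibles of $L$ that are left out have degree at least $\deg\omega$.

The orbits with $\nu_\ell(\eta,\omega)\ge2$ lie over tuples with at least two entries in $\omega$. By Lemma~\ref{lem:index} they contribute $O_\ell((\deg\omega)^{-2s})$ to $\sum_\eta\nu_\ell(\eta,\omega)(\deg\eta)^{-s}$. Lemma~\ref{lem:power} now gives $\sum_i(J^\ell)_{ij}\asymp d^{-\ell s}\zeta_L(s)$, and the right side does not depend on $j$.
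\end{proof}

\begin{proof}[Proof of \textup{(4)}]
Put $t=s-\sigma_0$ and $z_0=z(\sigma_0)$, and let $\one$ be the row vector of ones. The vector $z$ is algebraic over $\mathcal M_{\sigma_0/2}$ and bounded as $t\downarrow0$. So it has a convergent Puiseux expansion in $t$ without negative exponents. By Landau's theorem, a Dirichlet series with non-negative coefficients is singular at its abscissa of convergence. Hence some exponent is not an integer. Let $\alpha$ be the least such, and write
\[z(s)=p(t)+\xi t^\alpha+o(t^\alpha),\qquad p\text{ a polynomial},\quad\xi\ne0.\]

\emph{A right eigenvector.} Comparing coefficients of $t^\alpha$ in $z=\Phi(s,z)$ gives $J\xi=\xi$. For an integer $k>\alpha$, the vector $(-1)^kz^{(k)}(s)$ is non-negative, and its leading term is a non-zero real multiple of $\xi t^{\alpha-k}$. So after rescaling we may assume $\xi\ge0$ and $\one\xi=1$.

\emph{A positive left eigenvector.} Since $\one J^\ell\xi=1$, Lemma~\ref{lem:columns} shows that all entries of $\one J^\ell$ lie in $[C^{-1},C]$. Let $\lambda$ be an accumulation point of the averages $\frac1n\sum_{\ell=1}^n\one J^\ell$. Then $\lambda$ has positive entries, and $\lambda J=\lambda$.

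\emph{The kernel of $1-J$ is spanned by $\xi$.} Let $x$ be a real vector with $Jx=x$, and let $|x|$ be its entrywise absolute value. Then $|x|\le J|x|$ and $\lambda|x|=\lambda J|x|$, so $|Jx|=J|x|$. Thus no cancellation occurs in any row of $Jx$. By Lemma~\ref{lem:pos}, $x$ cannot have entries of opposite signs. Applied to $x-(\one x)\xi$, whose entries sum to zero, this gives $x=(\one x)\xi$.

\emph{Reduction to one equation.} Up to scalars, $\lambda$ is now the only linear relation among the rows of $1-J$. Replace one of the equations $z_i=\Phi_i(s,z)$ by $\one(z-z_0)=y$, where $y$ is a new variable. The resulting system has invertible Jacobian in $z$. By the implicit function theorem it has a unique solution $z=Z(s,y)$ near $z_0$, holomorphic near $(\sigma_0,0)$, and $Z(\sigma_0,y)=z_0+y\xi+O(y^2)$.

Put $g(s,y)=\lambda\bigl(Z-\Phi(s,Z)\bigr)$. As $\lambda(1-J)=0$, we have
\[g(\sigma_0,y)=-\frac{y^2}2\sum_{i,j,j'}\lambda_iJ_{ijj'}\xi_j\xi_{j'}+O(y^3),\]
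and the sum is positive by Lemma~\ref{lem:pos}. For small $t>0$, the function $y(s)=\one(z(s)-z_0)$ satisfies $z(s)=Z(s,y(s))$ and $g(s,y(s))=0$. By the Weierstrass preparation theorem, $y(s)$ is a root of a monic quadratic polynomial whose coefficients are holomorphic at $\sigma_0$. So $y(s)$ is a convergent power series in $t^{1/2}$. The same then holds for $z(s)$ and, by~\eqref{eq:comb}, for $\zeta_G(s)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{s:poles}
Let $G=G_m$ and $K$ be as in Example~\ref{ex}. We show that $G$ has the required property when $m$ is large.

\subsection{The functional equation}
We first count linear characters. The group $[K,G]$ contains $A_4=[A_4,S_4]$. It also contains $[K,G]^X$, because $G$ is effective. Since $K\cap\Gamma=(K\cap\Gamma)^X\rtimes A_4$, induction on the depth of the labels gives $K\cap\Gamma\le[K,G]$. As $\Gamma$ is transitive on $\mathcal O$, it follows that $K/[K,G]\cong\mathbb Z/m$. So $K$ has exactly $m$ linear characters that are $G$-invariant.

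Any linear character of $K$ restricts on $K^X$ to an $A_4$-invariant tuple, that is, to $\theta^{\otimes3}$ with $\theta$ invariant under $G$. Each such tuple has three extensions. So $K$ has $3m$ linear characters, and $G$ is rigid.

There are two types, namely orbits of size two and of size one. Call their series $u$ and $v$ respectively. Both have constant term $m$, and $\zeta_G=2^{-s}u+2v$.

Let $\rho\in\widehat{K^X}$ have stabilizer $I\le S_4$. Each entry of $\rho$ extends to its stabilizer in $G$, since $G/K$ is cyclic. Letting permutations act on the tensor factors, we extend $\rho$ to its stabilizer in $G\wr S_3$, and so to $K^X\rtimes I$. By Clifford theory~\cite{C}, the $\pi\in\widehat K$ over $\rho$ then correspond to the $\chi\in\widehat{I\cap A_4}$, with $\deg\pi/\deg\rho=[A_4:I\cap A_4]\deg\chi$. Such a $\pi$ is $G$-invariant exactly when $I\not\le A_4$ and $\chi$ is $I$-invariant.

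In the table, $a,a',a''$ are distinct orbits of size two, and $b,b',b''$ are distinct orbits of size one. The second column lists $I$ for each $S_4$-orbit of tuples. The last two columns give $\sum(\deg\eta/\deg f)^{-s}$ over the orbits $\eta$ of either type lying over $f$.
\[\begin{array}{l|l|c|c}
\text{values of }f&I&\text{to }u&\text{to }v\\\hline
a,a',a''&1,\ 1&2\cdot12^{-s}&0\\
a,a',b&1&12^{-s}&0\\
a,b,b'&C_2\le A_4&2\cdot6^{-s}&0\\
b,b',b''&C_2^2\le A_4&4\cdot3^{-s}&0\\
a,a,a'&C_2,\ C_2\ (\text{both}\not\le A_4)&0&2\cdot12^{-s}\\
a,a,b&C_2\not\le A_4&0&12^{-s}\\
b,b,a&C_2^2\not\le A_4&0&2\cdot6^{-s}\\
b,b,b'&D_8&3^{-s}&2\cdot3^{-s}\\
a,a,a&S_3,\ S_3&2\cdot4^{-s}&2\cdot4^{-s}\\
b,b,b&S_4&1&1+3^{-s}
\end{array}\]
Write $u_k=u(ks)$ and $v_k=v(ks)$. The sum of $(\deg f)^{-s}$ over the multisets of values is $(u^3-3uu_2+2u_3)/6$ for the first row, $(u^2-u_2)v/2$ for the second, $u_2u-u_3$ for the fifth, and so on. Adding up gives
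\begin{align}
v&=\alpha v+\beta u+\gamma,\label{eq:v}\\
u+\tfrac12v&=\tfrac13\,12^{-s}u^3+\tfrac12\,12^{-s}u^2v+6^{-s}uv^2+\tfrac23\,3^{-s}v^3+\kappa,\label{eq:u}
\end{align}
where
\begin{align*}
\alpha&=12^{-s}u_2+2\cdot3^{-s}v_2,&\gamma&=2(4^{-s}-12^{-s})u_3+(1-3^{-s})v_3,\\
\beta&=2\cdot12^{-s}u_2+2\cdot6^{-s}v_2,&\kappa&=(3\cdot4^{-s}-\tfrac13\,12^{-s})u_3+(\tfrac32-\tfrac16\,3^{-s})v_3.
\end{align*}

\subsection{The pole}
Define $s_1$ by $3^{s_1}=2m$. Put $\sigma=2s_1-1$ and $\Delta=\{|s-s_1|<1/2\}$. As $m\to\infty$, we have $3^{-\sigma}=3/(4m^2)$ and $2^{-\sigma}=o(1/m)$.

We claim that $u(\sigma)\le6m$ and $v(\sigma)=m+O(1)$. Suppose that the partial sums of $u(\sigma)$ and $v(\sigma)$ over degrees less than $n$ are at most $6m$ and $2m$; this is true for $n=2$. By the table, an orbit of degree greater than $1$ lies over orbits of smaller degree. So the table bounds the partial sums over degrees up to $n$, as follows.
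\begin{itemize}
\item The row $b,b',b''$ contributes at most $4\cdot3^{-\sigma}(2m)^3/6=4m$ to $u$.
\item Each term $1$ in the last row contributes at most $m+4^{-\sigma}\cdot2m$.
\item Everything else contributes $O(1)$, uniformly in $n$.
\end{itemize}
The new partial sums are thus at most $5m+O(1)$ and $m+O(1)$. For large $m$ the claim follows by induction.

Consequently $\alpha,\beta,\gamma,\kappa$ are holomorphic on the half-plane $\{\Re s>\sigma/2\}$, which contains $\Delta$. Put $q=2^{-s/3}$. Since $0<\log2/(3\log3)<1/2$, we have, uniformly on $\Delta$,
\[q\to0,\quad mq^2\to\infty,\quad\alpha=3^{s_1-s}+o(1),\quad\beta=O(|q|^3),\quad\gamma=m+O(1),\quad\kappa=O(m).\]

Set $y=q^2u/v$ and $\delta=1-\alpha-\beta q^{-2}y$. Equation~\eqref{eq:v} says that $v=\gamma/\delta$, so
\begin{equation}\label{eq:pole}
\zeta_G=(2+qy)\,\gamma/\delta.
\end{equation}
Dividing~\eqref{eq:u} by $3^{-s}v^3$ gives
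\[\tfrac13y^3+\tfrac12q^2y^2+qy+\tfrac23=3^s\Bigl((q^{-2}y+\tfrac12)\frac{\delta^2}{\gamma^2}-\kappa\frac{\delta^3}{\gamma^3}\Bigr).\]
This is a cubic equation for $y$, with coefficients meromorphic on $\{\Re s>\sigma/2\}$. On $\Delta$ its coefficients are holomorphic and tend uniformly to those of $\frac13(y^3+2)=0$. For large $m$, its three roots are therefore holomorphic on $\Delta$ and uniformly close to the cube roots of $-2$.

Any continuation of $y$ to $\Delta$ within the half-plane is one of these roots, and~\eqref{eq:pole} persists under continuation. For each root, $\delta=1-3^{s_1-s}+o(1)$ uniformly on $\Delta$. By Rouch\'e's theorem $\delta$ has a zero near $s_1$, while $(2+qy)\gamma$ has no zero in $\Delta$. So $\zeta_G$ has a pole in $\Delta$, and Theorem~\ref{thm:B} holds with $a=\sigma/2$.\qed

\end{document}
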